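# Morita equivalence classes of blocks without reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** For primes $p\ge5$ we classify, up to Morita equivalence over a complete discrete valuation ring, the blocks whose defect group is generated by $(p-3)$-Engel elements and whose inertial quotient contains no reflection. The first condition holds for every group of class at most $p-3$. The second is automatic unless the defect group splits over a nontrivial cyclic normal subgroup. We thus obtain a list of all blocks for each defect group of exponent $p$ and class at most $p-3$ with no direct factor $C_p$, and for each unitriangular group $UT_n(p^f)$ with $n\ge3$. As a consequence, every block with an extraspecial defect group of order at least $p^5$ is inertial.

Keywords: Donovan's conjecture; Morita equivalence; block theory; finite reductive groups.

Mathematics Subject Classification: 20C20, 20C33, 16D90.

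## 1. Introduction

Throughout, $p\ge5$ is a prime and $(K,\mathcal O,k)$ is a $p$-modular system, with $k$ algebraically closed and $K$ large enough. Let $B$ be a block of $\mathcal OG$, for a finite group $G$, with maximal subpair $(D,e_D)$. Its inertial quotient is $N_G(D,e_D)/DC_G(D)$.

A Morita equivalence of blocks is *basic* if it is given by a bimodule with endopermutation source. Basic equivalences can be composed, and they preserve the defect group, the fusion system and the Külshammer–Puig classes [Pu1, §7]. A block is *inertial* if it is basic Morita equivalent to its Brauer correspondent.

Donovan's conjecture asserts that the blocks with a given defect group form finitely many Morita equivalence classes, and a proof has recently appeared in the preprints [OA]. There remains the problem of saying what the classes are. For the prime $2$, lists are known for $(C_2)^5$ by work of Ardito [Ar], and for abelian groups of rank at most four [EL], quaternion groups [EEKLS] and Suzuki $2$-groups [Ea], among others. For odd primes the main noncyclic case is the extraspecial group $p_+^{1+2}$, due to An and Eaton [AE2]. Our aim is to solve the problem for a large family of $p$-groups at once.

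We call $u\in D$ an *Engel element* if $[y,u,\dots,u]=1$ for all $y\in D$, where $u$ occurs $p-3$ times. We call $D$ *Engel-generated* if such elements generate it. Every group of class at most $p-3$ is Engel-generated, and so is every $p$-group generated by abelian normal subgroups.

A *reflection* of $B$ is an automorphism $\rho\neq1$ of $D$ of $p'$-order, induced by an element of $N_G(D,e_D)$, such that $[D,\rho]$ is cyclic.

Let $\mathcal X$ be the finite set consisting of the covering groups of the sporadic groups, of the Tits group and of $A_7$, and the exceptional covering groups of the simple groups of Lie type.

**Theorem 1.1.** *Let $B$ be a block with an Engel-generated defect group $D$ of order $p^d$, and suppose that $B$ has no reflections. Then $B$ is basic Morita equivalent to a block, with defect group $D$, of a finite group $H$ with the following properties.*

1. *The subgroup $Z=O_{p'}(H)$ is cyclic and central, and $|H/Z|\le p^{d^2+78d}$.*
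2. *Each of the components $S_1,\dots,S_t$ of $H$ is of Lie type in characteristic $p$ or lies in $\mathcal X$.*
3. *We have $D=D_0\times P_1\times\dots\times P_t$, where $D_0$ is a Sylow $p$-subgroup of $C_H(S_1\cdots S_t)$ and $P_i=D\cap S_i\ne1$ is a defect group of a block of $S_i$. If $S_i\notin\mathcal X$, then $P_i$ is a Sylow $p$-subgroup of $S_i$.*

We say that $D$ *splits over a cyclic group* if $D=A\rtimes R$ with $A\neq1$ cyclic.

**Theorem 1.2.** *Let $D$ be an Engel-generated $p$-group that does not split over a cyclic group. Then Theorem 1.1 applies to every block with defect group $D$.*

*Suppose also that no direct factor of $D$ is a Sylow $p$-subgroup of a simple group of Lie type in characteristic $p$, or a nontrivial defect group of a block of a member of $\mathcal X$. Then every block with defect group $D$ is basic Morita equivalent to a twisted group algebra $\mathcal O_\alpha X$, where*
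$$D\in\operatorname{Syl}_p(X),\qquad C_X(O_p(X))\le O_p(X),\qquad \alpha\in H^2(X,k^\times),$$
*for exactly one isomorphism class of pairs $(X,\alpha)$.*

The first part of Theorem 1.2 covers the following groups (Remark 5.2):

- all groups of exponent $p$ and class at most $p-3$ with no direct factor $C_p$;
- all non-metacyclic two-generator groups of class at most $p-3$;
- the groups $UT_n(p^f)$, for all $n\ge3$ and all $f$;
- for $p\ge11$, the Sylow $p$-subgroups of all simple groups of Lie type in characteristic $p$ other than $PSL_2(p^f)$.

**Theorem 1.3.** *Let $D$ be extraspecial of order at least $p^5$. Then every block with defect group $D$ is inertial. The Morita equivalence classes of these blocks correspond bijectively to the $\operatorname{Out}(D)$-conjugacy classes of pairs $(E,\alpha)$, where $E$ is a $p'$-subgroup of $\operatorname{Out}(D)$ and $\alpha\in H^2(E,k^\times)$.*

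The proofs use the classification of finite simple groups. We do not treat the primes $2$ and $3$. For blocks that have reflections we obtain a reduction (Theorem 5.1), but not a list.

Section 2 contains the reductions, including one that removes nilpotent covered components from an arbitrary group. In Section 3 we give a local condition on a component which forces $B$ to have a reflection. In Section 4 we verify this condition for alternating groups, and for the blocks in non-defining characteristic that cannot be removed. Theorems 1.1 and 1.2 are proved in Section 5. In Section 6 we prove Theorem 1.3 and deduce Harada's conjecture for those blocks.

## 2. Reductions and preliminary lemmas

We identify blocks with their idempotents, and refer to [Li] for the Clifford theory of blocks. The following fact will be used often. If $N\lhd G$ and $B$ has defect group $D$, then $B$ covers a $D$-stable block $b$ of $N$ with $\operatorname{Br}_D(b)\ne0$, and $D\cap N$ is a defect group of $b$. A block is *quasiprimitive* if it covers just one block of each normal subgroup.

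**Theorem 2.1** ([Li, 6.8.3], [KP], [PZ]). *Let $N\lhd G$, and let $B$ be a block of $G$ covering a block $b$ of $N$.*

1. *The block $B$ is source algebra equivalent to a block of the stabiliser of $b$ that covers $b$.*
2. *Suppose that $b$ is $G$-stable and nilpotent, with defect group $Q$. Then $B$ is basic Morita equivalent to a block of a central $p'$-extension of a group $L$ with $Q\lhd L$ and $L/Q\cong G/N$.*

We need a version of (2) in which $b$ is only covered by a nilpotent block, of a group which need not lie in $G$. Such blocks were studied by Puig [Pu2], and Zhang and Zhou have related extension theorems [ZZ1, ZZ2]. Our argument is a group-theoretic form of Cohen–Montgomery duality [CM].

Write $n(G)$ for the product of the orders of the nonabelian composition factors of $G$. This number does not increase on passing to a subgroup or a quotient.

**Proposition 2.2.** *Let $N\lhd G$, and let $B$ be a block of $G$ covering a block $b$ of $N$. Let $N\lhd\tilde N$ with $\tilde N/N$ abelian. Suppose that the conjugation action of $G$ on $N$ extends to an action on $\tilde N$ in which $N$ acts by conjugation. If a nilpotent block of $\tilde N$ covers $b$, then $B$ is basic Morita equivalent to a block of a group $H$ with $n(H)\le n(G/N)$.*

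*Proof.* Nilpotency passes to covered blocks of normal subgroups of $p$-power index [KP, 6.5]. So we may assume that $A=\tilde N/N$ is a $p'$-group.

Let $\hat G$ be the quotient of $\tilde N\rtimes G$ by the normal subgroup $\{(x^{-1},x):x\in N\}$. Then $\hat G=\tilde NG$ and $\tilde N\cap G=N$. Identify the coset space $\hat G/G$ with $A$. On it, $\tilde N$ acts by translations and $G$ acts by automorphisms.

Let $\mu\le\mathcal O^\times$ be the group of $|A|$-th roots of unity. Let $W$ be the group of functions $A\to\mu$ of the form $c\chi$, with $c\in\mu$ and $\chi\in\operatorname{Hom}(A,\mu)$. Then $\hat G$ acts on $W$, and we put $G^+=W\rtimes\hat G$.

Evaluation at $1\in A$ is a linear character $\varepsilon$ of $W$. Its stabiliser in $G^+$ is $W\rtimes G$, because $W$ separates the points of $A$. The map $g\mapsto ge_\varepsilon$ is an isomorphism $\mathcal OG\to\mathcal O[W\rtimes G]e_\varepsilon$ of interior $G$-algebras. By Theorem 2.1(1), $B$ is therefore source algebra equivalent to a block $B^+$ of $G^+$. The subgroup $N$ is normal in $G^+$, and $B^+$ covers $b$.

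Translation multiplies a function $c\chi$ by a constant. Hence $[W,\tilde N]\le\mu$, and $M=\mu\times\tilde N$ is normal in $G^+$. As $A$ is abelian, the blocks of $\tilde N$ covering $b$ differ by multiplication with linear characters of $A$, so they are all nilpotent. Thus $B^+$ covers a nilpotent block of $M$.

Apply both parts of Theorem 2.1 to $M$. Since $G^+/M\cong\operatorname{Hom}(A,\mu)\rtimes(G/N)$, the resulting group $H$ satisfies $n(H)\le n(G/N)$. ∎

An Engel element $u$ satisfies $(u-1)^{p-3}=0$ on every $u$-invariant abelian section of $D$. Quotients of Engel-generated groups are Engel-generated.

**Lemma 2.3.** *Let $D$ be an Engel-generated $p$-subgroup of a finite group.*

1. *If $D$ permutes a set of pairwise commuting subgroups, then it normalises each member $N$ for which $D\cap N\not\le Z(N)$.*
2. *Let $P\lhd D$ be abelian, and let $E\le\operatorname{Aut}(P)$ be a $p'$-group normalised by $\operatorname{Aut}_D(P)$. Then $\operatorname{Aut}_D(P)$ centralises $E$.*

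*Proof.* It suffices to consider an Engel element $u$.

(1) Take $y\in(D\cap N)\setminus Z(N)$, and suppose that $N^u\ne N$. Then $N,N^u,\dots,N^{u^{p-1}}$ are distinct. For $j<p$, induction shows that the $j$-fold commutator $[y,u,\dots,u]$ lies in $NN^u\cdots N^{u^{j-1}}y^{u^j}$. So it acts nontrivially on $N^{u^j}$, which is impossible for $j=p-3$.

(2) The group $E$ acts faithfully on $V=P/\Phi(P)$, and the image $\bar u$ of $u$ in $GL(V)$ has order dividing $p$. If $\bar u$ does not centralise $E$, then $O_p(E\langle\bar u\rangle)=1$. By the Hall–Higman theorem [Go, 11.1.1], the minimal polynomial of $\bar u$ then has degree at least $p-1$, a contradiction. ∎

## 3. Walls and reflections

The inertial quotient of a block can be smaller than that of a block which it covers; there are many examples in [Ar, §4]. So a reflection of a component need not give a reflection of $B$. The following condition ensures that one of them does.

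Let $b$ be a block of a group $S$, with maximal subpair $(P,e)$ and $P$ abelian. A *wall* of $b$ is a subpair $(R,b_R)\le(P,e)$ such that $P/R$ is cyclic and the stabiliser of $(R,b_R)$ in $\operatorname{Aut}(S)$ has at least two orbits on $\operatorname{IBr}(b_R)$. Whether a wall exists does not depend on the choice of $(P,e)$.

Let $B$ be a quasiprimitive block of $G$ with defect group $D$, and let $S$ be a component of $G$. A unique block $b$ of $S$ lies under $B$. It satisfies $Bb=B$, and it has defect group $D\cap S$.

**Proposition 3.1.** *In this situation, suppose that $D$ is Engel-generated, that $P=D\cap S$ is abelian and not central in $S$, and that $b$ has a wall. Then $B$ has a reflection $\rho$ with $[D,\rho]\le P$.*

*Proof.* By Lemma 2.3(1), $D$ normalises $S$, so $P\lhd D$. Also $N_G(P)$ normalises $S$, so $C=C_S(P)$ is normal in $N_G(P)$.

Recall that a maximal subpair $(D,e_D)$ remains maximal for the block that it determines in any subgroup containing $DC_G(D)$. We may therefore replace $B$ by a block of $N_G(P)$. Since $\operatorname{Br}_D(b)e_D=e_D$, this block covers a block $e$ of $C$ such that $(P,e)$ is a maximal $b$-subpair. By Theorem 2.1(1) we may pass further to a block of $H=N_G(P,e)$ covering $e$. We again write $(D,e_D)$ for a maximal subpair.

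Put $I=N_S(P,e)\lhd H$ and $Y=C_H(P)$. Then $[I,Y]\le C$, and $[I,D]\le C$ by Lemma 2.3(2).

*A pairing.* We use a construction of Dade [Da]. The algebra $T=k[C/P]\bar e$ is a matrix algebra. Hence $k[Y/P]\bar e=T\otimes\mathcal C$, where the centraliser $\mathcal C$ of $T$ is graded by $Y/C$ with one-dimensional components. An element $x\in I$ acts on the component of $yC$ by a scalar $\nu(x,y)$. The map $\nu:I/C\times Y/C\to k^\times$ is multiplicative in each variable.

Suppose that $\nu(x,-)=1$. Then $x$ acts on $T\otimes\mathcal C$ as conjugation by a unit of $T$. Since $P$ is central in $Y$, it follows that
$$x\text{ fixes every block covering }e\text{ of every subgroup between }C\text{ and }Y.\tag{3.1}$$

*The wall.* Let $(R,b_R)\le(P,e)$ be a wall, and put $E_R=C_I(R)/C$. This $p'$-group acts faithfully on $P/R$, so it is cyclic. For $w\in E_R$ the group $[P,w]$ meets $R$ trivially, so it is cyclic too. We claim that $\nu(w,-)=1$ for some $1\ne w\in E_R$.

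Otherwise $Y\to\operatorname{Hom}(E_R,k^\times)$ is onto, and there is a $p'$-element $y\in Y$ such that $\nu(-,y)$ is faithful on $E_R$. The part of $\mathcal C$ graded by $\langle yC\rangle$ has the form $k[z]/(z^m-1)$ with $p\nmid m$, and $w\in E_R$ multiplies $z$ by $\nu(w,y)$. So $E_R$ acts freely on the blocks of $C\langle y\rangle$ covering $e$.

Let $f$ be one of these blocks. Then $(P,f)$ is a subpair for a block of $C_S(R)\langle y\rangle$ which covers $b_R$, has defect group $P$, and has trivial inertial quotient. That block is nilpotent, so it has one irreducible Brauer character. By Clifford's theorem $\langle y\rangle$ is transitive on $\operatorname{IBr}(b_R)$. This contradicts the definition of a wall, and the claim follows.

*The reflection.* Let $x\in I$ represent such an element $w$, and put $H_1=DC_H(D)C$. Then $[x,H_1]\le C$, so $x$ normalises $H_1$. The pair $(D,e_D)$ is a maximal subpair for a block $f_1$ of $H_1$ covering $e$. As $P\lhd H_1$, the idempotent $f_1$ is a sum of blocks of $C_{H_1}(P)$, so $x$ fixes it by (3.1).

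By the Frattini argument, $cx$ normalises $(D,e_D)$ for some $c\in C$. Let $\rho$ be the automorphism of $D$ induced by the $p'$-part of $cx$. It acts on $P$ as $w$. Since $cx\in S$, we have $[D,\rho]\le D\cap S=P$. Therefore $[D,\rho]=[D,\rho,\rho]=[P,w]$, which is cyclic and nontrivial. ∎

## 4. Blocks of quasisimple groups

We consider the following hypothesis on a block $b$, with defect group $P$, of a quasisimple group $S$.

**(E)** Some Engel-generated $p$-subgroup $\Delta\le\operatorname{Aut}(S)$ normalises $P$ and contains the inner automorphisms induced by $P$.

**Lemma 4.1.** *Let $S$ be $A_n$ or $2.A_n$ with $n\ge8$, and suppose that $P\neq1$ and (E) holds. Then $P$ is abelian and $b$ has a wall.*

*Proof.* The group $P$ maps isomorphically onto a Sylow $p$-subgroup of some $S_{pw}\le S_n$ (see [Ca] for spin blocks). It has $w$ subgroups generated by $p$-cycles, and $\Delta\le S_n$ permutes them. An element that moves one of them has a Jordan block of size at least $p$ on their product. So $\Delta$ fixes them all. Hence $w<p$, and $P$ is their product.

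Let $R$ be the product of $w-1$ of them. Then $C_S(R)=R\times A$, where $A$ is $A_m$ or $2.A_m$ for some $m\geq p$. We have $b_R=\mathcal OR\otimes c$, where $c$ has a defect group generated by a $p$-cycle. The normaliser of $R$ in $\operatorname{Aut}(S)$ acts on $A$ through $A^*$, the corresponding group $S_m$ or $2.S_m$.

The even permutations of the support of the $p$-cycle commute, also in $2.S_m$, with the permutations of the remaining points. So every block of $A$ or $A^*$ with this defect group has inertial index at least $(p-1)/2$, and hence has at least two irreducible Brauer characters. If $\operatorname{IBr}(c)$ were a single $A^*$-orbit, it would have size two, and a block of $A^*$ covering $c$ would have only one irreducible Brauer character. Thus $(R,b_R)$ is a wall. ∎

For the rest of this section, $\mathbf G$ is a simple simply connected algebraic group in characteristic $r\ne p$, and $F$ is a Steinberg endomorphism such that $G=\mathbf G^F$ is quasisimple. Italic letters denote groups of $F$-fixed points. Every automorphism of $G$ is induced by a bijective endomorphism of $\mathbf G$ commuting with $F$ [GLS, 2.5].

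We fix a regular embedding $\mathbf G\le\tilde{\mathbf G}$. In type $A$ we take $\tilde{\mathbf G}=GL_n$. Otherwise we take $(\mathbf G\times\mathbf T_0)/Z(\mathbf G)$, with $\mathbf T_0$ the standard maximal torus. Field and graph automorphisms extend to $\tilde{\mathbf G}$, so $\operatorname{Aut}(G)$ acts on $\tilde G$, with inner automorphisms acting by conjugation.

We write $GL^+=GL$, $GL^-=GU$ and $GL_m(-x)=GU_m(x)$.

**Lemma 4.2.** *Suppose that $p\mid q-\epsilon$. Let a block $\hat b$ of $SL_n^\epsilon(q)$ be covered by a block $\tilde b$ of $GL^\epsilon_n(q)$ with semisimple $p'$-label $s$.*

1. *The Sylow $p$-subgroups of $C(s)=\prod_jGL_{m_j}((\epsilon q)^{d_j})$ are defect groups of $\tilde b$.*
2. *If $s$ is regular, then $\tilde b$ is nilpotent. Otherwise the defect groups of $\hat b$ are not central.*

*Proof.* Part (1) is due to Fong and Srinivasan [FS]. If $s$ is regular, then $\tilde b$ has the fusion system of a block of a torus [BDR, Theorem 1.1]. If some $m_j\ge2$, then $SL_{m_j}((\epsilon q)^{d_j})$ contains a noncentral element of order $p$. ∎

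Let $\mathbf K$ be an $F$-stable connected reductive subgroup of $\mathbf G$. A *factor* of $\mathbf K$ is the product $\mathbf K_i$ of an $F$-orbit of its simple components. We write $\hat K_i$ for the fixed points of the simply connected cover of $\mathbf K_i$, and $N_i\lhd K$ for the image of $\hat K_i$.

The factor is *linear* if $\hat K_i=SL_n^\epsilon(q')$ with $p\mid q'-\epsilon$. This is the division into factors used by Cabanes and Enguehard [CE, 22.4]. For a nonlinear factor, $|Z(\hat K_i)|$ is prime to $p$ because $p\geq5$. This number is also the index of the image of $\hat K_i$ in the adjoint group.

**Proposition 4.3.** *If a block of $G$ with defect group $P$ satisfies (E), then $P$ lies in a torus of $\mathbf G$.*

*Proof.* Choose $Z_0\le C_P(\Delta)$ maximal subject to $C_G(Z_0)=K$, where $\mathbf K=C^\circ_{\mathbf G}(Z_0)$. As $Z_0\le Z(P)$, the group $P$ is a defect group of a block of $K$. It suffices to show that the image of $P$ in the adjoint group of each factor of $\mathbf K$ lies in a torus.

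*Nonlinear factors.* Let $N_0$ be the product of the $N_i$ belonging to nonlinear factors. It is $\Delta$-invariant. Suppose that $P\cap N_0\ne1$, and take $1\ne z\in P\cap N_0$ fixed by $\Delta$. Lift $z$ to a $p$-element $\hat z$ of the product of the corresponding $\hat K_i$. That product has centre of $p'$-order, so $C_K(z)$ fixes $\hat z$.

Centralisers of semisimple elements in simply connected groups are connected, so $C_K(z)=C^\circ_{\mathbf K}(z)^F$. By maximality $z\in Z_0$. Then $\hat z$ is central, a contradiction.

So $N_0$ has a block $b_0$ of defect zero with $\operatorname{Br}_P(b_0)\ne0$. In the adjoint groups of the nonlinear factors, $P$ has the same image as some $p$-subgroup $P_0$ of $N_0$. Then $\operatorname{Br}_{P_0}(b_0)\neq0$, so $P_0=1$ and the image is trivial.

*Linear factors.* Let $\hat K_i=SL^\epsilon_n(q')$. Take a $P$-stable block $b_i$ of $N_i$ with defect group $P\cap N_i$ and $\operatorname{Br}_P(b_i)\ne0$, and let $\hat b_i$ be the block of $\hat K_i$ dominating it. Let $P^*$ be the Sylow $p$-subgroup of the preimage in $GL^\epsilon_n(q')$ of the image of $P$ in $PGL_n^\epsilon(q')$.

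Block idempotents are supported on $p$-regular elements, and such an element is fixed by $P^*$ if its image in $N_i$ is. So $\operatorname{Br}_{P^*}(\hat b_i)\ne0$, and $P^*$ lies in a defect group of a block $\tilde b$ covering $\hat b_i$. If all the $m_j$ of Lemma 4.2 are less than $p$, then $P^*$ is abelian, hence diagonalisable, as required.

Suppose that some $m_j\ge p$. By Lemma 2.3(1), applied in $\operatorname{Aut}(G)$, the group $\Delta$ normalises $N_i$. So it acts on $\hat K_i$, normalising the defect group $\hat P$ of $\hat b_i$ above $P\cap N_i$.

We have $\hat P=\tilde P\cap\hat K_i$ for a defect group $\tilde P=\tilde T\rtimes\Sigma$ of $\tilde b$. Here $\tilde T$ is a product of $l$ cyclic groups, acting on the $l$ summands of a decomposition of the natural module. Its elements of order $p$ are scalar on each summand. The group $1\ne\Sigma\le\hat K_i$ permutes the summands faithfully. Put $T=\tilde T\cap\hat K_i$ and $V=\Omega_1(T)$, so that $\dim V\ge l-1$.

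Each element of $\hat P\setminus T$ has a Jordan block of size at least $p-1>2$ on $V$. Hence $T$ contains every abelian normal subgroup of $\hat P$, and so $\Delta$ normalises $V$.

The $p$-group $\Delta$ is induced by semilinear maps whose field automorphisms fix the $p$-th roots of unity. It therefore permutes the set $\Omega$ of weights of $V$ on the natural module. As $|\Omega|\le l$, the dual of $V$ is a quotient of $\mathbb F_p\Omega$ by a submodule of dimension at most one.

Since $\Sigma$ acts nontrivially on $V$, some Engel element $u\in\Delta$ moves a point of $\Omega$. Then $(u-1)^{p-2}V\ne0$, so $(u-1)^{p-3}V$ is not central in $\hat K_i$. This contradicts the Engel condition. ∎

We now look for walls. The appearance of reflection groups in the blocks of $G$ is a theme of Broué, Malle and Michel [BMM], and blocks with one orbit of Brauer characters were studied in [MNS] and [JZZ]. The argument below treats all types together and does not use the classification of blocks by cuspidal pairs. For Deligne–Lusztig theory we refer to [DL] and [GM].

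Let $\mathbf M$ be an $F$-stable connected reductive subgroup of $\mathbf G$ of maximal rank, and let $\mathbf T\le\mathbf M$ be an $F$-stable maximal torus. On $V=Y(\mathbf T)\otimes\mathbb C$ we have $F=q\phi$, with $q>1$ real and $\phi=\phi_{\mathbf T}$ of finite order. We give $V$ a Hermitian inner product invariant under $\phi$ and the Weyl group.

A character $\theta$ of $T$ can be viewed as a character of $Y(\mathbf T)$. Let $\Phi^M_\theta$ be the set of roots $\beta$ of $\mathbf M$ with $\theta(\beta^\vee)=1$, and let $W^M_\theta$ be its Weyl group. For $w\in W_\theta^M$, the character $\theta$ defines a character of the torus twisted by $w$. We write $R^M_w(\theta)$ for its Deligne–Lusztig character.

Let $\pi$ be the orthogonal projection onto the span of the Deligne–Lusztig characters of $M$. On this span define linear maps $\mathcal Z$ and $f\mapsto g_f$ by
$$\mathcal Z\,R^M_{\mathbf T}(\theta)=\sum_tR^M_t(\theta),\qquad g_{R_{\mathbf T}^M(\theta)}(X)=\frac1{\det(1-X\phi_{\mathbf T})},$$
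where $t$ runs over the reflections in $W_\theta^M$. Bijective endomorphisms of $\mathbf M$ commuting with $F$ commute with $\pi$ and $\mathcal Z$, and leave $g$ invariant.

**Lemma 4.4.** *Let $\chi\in\operatorname{Irr}(M)$ occur in $R^M_{\mathbf T}(\theta)$, and let $V_1\le V$ be the span of the coroots of $\Phi_\theta^M$.*

1. *The function $\pi\chi$ is a linear combination of the $R_w^M(\theta)$ with $w\in W^M_\theta$, and it is an eigenvector of $\mathcal Z$.*
2. *The rational function $g_{\pi\chi}(X)\det(1-X\phi\mid V_1^\perp)$ has no zero at a root of unity.*

*Proof.* There are a constant $\kappa\neq0$ and a unipotent character $\chi_1$, of a semisimple group with Weyl coset $W^M_\theta\phi$, such that
$$\pi\chi=\kappa\sum_{w\in W_\theta^M}\langle\chi_1,R_w(1)\rangle\,R^M_w(\theta).$$
When $Z(\mathbf M)$ is connected, this is Lusztig's Jordan decomposition ([Lu, 4.23], [GM, §2.6]). In general we restrict from a regular embedding. Restriction commutes with $\pi$, and the constituents of the restriction of an irreducible character have the same projection.

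The function $w\mapsto\langle\chi_1,R_w(1)\rangle$ is a combination of functions $w\mapsto\operatorname{tr}(w\phi,E)$, with $E$ in a single family of $W_\theta^M$. The sum of the $N$ reflections acts on $E$ as $N-a_E-A_E$, where Lusztig's invariants $a_E$ and $A_E$ are constant on families [Lu, Chapters 4 and 5]. Since $\mathcal ZR^M_w(\theta)=\sum_tR^M_{tw}(\theta)$, this proves (1).

Up to a nonzero constant and a power of $X$, the function in (2) is the degree polynomial of $\chi_1$ divided by the order polynomial of its group. The former divides the latter [GM, §2.3]. ∎

**Proposition 4.5.** *Let $b$ be a block of $G$ whose defect group $P$ lies in a torus of $\mathbf G$. Then either $b$ is covered by a nilpotent block of $\tilde G$, or every block of a central quotient of $G$ dominated by $b$ has a wall.*

*Proof.* Let $(P,e)$ be a maximal subpair and put $\mathbf L=C^\circ_{\mathbf G}(P)$. This is a reductive subgroup of maximal rank, with $P\le Z(\mathbf L)$, and $C_G(P)/L$ is a $p$-group. Take a block of $L$ covered by $e$, and let $\lambda$ be its unique irreducible character that is trivial on $P$.

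*Step 1: the tori attached to $\lambda$.* Suppose that $\lambda$ occurs in $R^L_{\mathbf T}(\theta)$. It vanishes on elements whose $p$-part is outside $P$, and by the character formula so does ${}^*R_{\mathbf T}^L(\lambda)$. The constituents of ${}^*R^L_{\mathbf T}(\lambda)$ are therefore trivial on $P$ and closed under multiplication by $\operatorname{Irr}(T_p/P)$. They are geometrically conjugate, so they all have the same order. Hence $T_p=P$, and $\theta$ has $p'$-order.

For a linear factor of $\mathbf L$, the character $\lambda$ lies over a block of $\hat L_i$ with central defect group. By Lemma 4.2 the label of this block is regular, so $\Phi_\theta^L$ contains no root of that factor.

For a nonlinear factor, the maximal torus of $\hat L_i$ corresponding to $\mathbf T$ has $p'$-order, because $T_p$ is central in $\mathbf L$. Fix a prime $\mathfrak p$ above $p$ in the ring of algebraic integers. We have shown the following, for every pair $(\mathbf T,\theta)$ in whose Deligne–Lusztig character $\lambda$ occurs:
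$$F\text{ has no eigenvalue}\equiv1\ (\mathrm{mod}\ \mathfrak p)\text{ on the span }V_1\text{ of the coroots of }\Phi_\theta^L.\tag{4.1}$$
We now fix one such pair.

*Step 2: the case $\Phi_\theta^G=\Phi^L_\theta$.* If $p$ divides $|Z(G)|$, then $\mathbf G$ and all factors of $\mathbf L$ are linear, so $\Phi^G_\theta$ is empty. The pair $(\mathbf T,\theta)$ belongs to the semisimple label of $b$ [BM, 3.2]. So this label is regular, and $b$ is covered by a nilpotent block by Lemma 4.2.

Suppose that $p\nmid|Z(G)|$. Then $\tilde G$ is the direct product of $Z(\tilde G)_p$ with a $p'$-extension of $G$. Put $\tilde P=PZ(\tilde G)_p$ and $\tilde{\mathbf L}=\mathbf LZ(\tilde{\mathbf G})$. Choose $\tilde\lambda\in\operatorname{Irr}(\tilde L)$ lying over $\lambda$ and trivial on $\tilde P$. It determines a maximal subpair $(\tilde P,\tilde e)$ of a block $\tilde b$ covering $b$. It also occurs in some $R^{\tilde L}_{\tilde{\mathbf T}}(\tilde\theta)$, where $(\tilde{\mathbf T},\tilde\theta)$ extends $(\mathbf T,\theta)$.

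Each element of the inertial quotient of $\tilde b$ has a representative $x$ fixing $\tilde\lambda$. Then $(\tilde{\mathbf T},\tilde\theta)$ and its $x$-conjugate are geometrically conjugate in $\tilde{\mathbf L}$. So some element of $\tilde{\mathbf L}x$ normalises $\tilde{\mathbf T}$ and fixes $\tilde\theta$.

As $Z(\tilde{\mathbf G})$ is connected, the stabiliser of $\tilde\theta$ in the Weyl group is $W_\theta^G=W^L_\theta$ [DL, 5.13]. Thus $x\in\tilde{\mathbf L}$. The inertial quotient is trivial, and $\tilde b$ is nilpotent.

*Step 3: a local block.* From now on, let $\alpha\in\Phi_\theta^G\setminus\Phi^L_\theta$, so that $\alpha$ is nontrivial on $P$. Put $R=P\cap\ker\alpha$ and $\mathbf M=C^\circ_{\mathbf G}(R)$. Then $P/R$ is cyclic, $Z(G)_p\le R$, and $\alpha\in\Phi^M_\theta$. Choose $u$ with $P=R\langle u\rangle$, so that $C^\circ_{\mathbf M}(u)=\mathbf L$.

Let $\mathcal E$ be the union of the Lusztig series of $M$ with labels of $p'$-order. For $\chi\in\mathcal E$, expand the function $l\mapsto\chi(ul)$ on the $p$-regular elements of $L$ in irreducible Brauer characters. Let $d_\chi$ be the coefficient of the restriction of $\lambda$, and put $\psi=\sum_{\chi\in\mathcal E}d_\chi\chi$.

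The quotients $C_M(u)/L$ and $C_G(R)/M$ are $p$-groups. By Brauer's second main theorem, all constituents of $\psi$ lie in one block $c$ of $M$. This block is covered by $b_R$, where $(R,b_R)\le(P,e)$.

For $\theta'$ of $p'$-order, the character formula gives
$$\langle\psi,R^M_{\mathbf T'}(\theta')\rangle=\frac1{|L|}\sum_{m\in M,\ {}^m\mathbf T'\le\mathbf L}\langle\lambda,R^L_{{}^m\mathbf T'}({}^m\theta')\rangle.$$
Both sides vanish for all other $\theta'$.

By Lemma 4.4(1) we can write $\pi\lambda=\sum_{v\in\mathcal V}a_vR^L_v(\theta)$, where $\mathcal V$ is the set of $v\in W^L_\theta$ such that $\lambda$ occurs in $R^L_v(\theta)$. The displayed formula and the orthogonality relations then give
$$\pi\psi=\sum_{v\in\mathcal V}a_vR_v^M(\theta).\tag{4.2}$$

*Step 4: a linear form.* We claim that $\alpha$ is nonzero on some eigenspace $U\le V$ of $F$ whose eigenvalue is $\equiv1\pmod{\mathfrak p}$. Otherwise $F-1$ has determinant prime to $p$ on the lattice $\mathbb Z[F]\alpha$. A $p'$-multiple of $\alpha$ then lies in $(F-1)X(\mathbf T)$, and so $\alpha$ is trivial on $P$, a contradiction.

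Write $U=\ker(1-\zeta\phi)$, with $\zeta$ a root of unity, and put $j=\dim U$. Apply (4.1) to $\mathbf T$ and to its twist by $v\in\mathcal V$. Since $v$ acts trivially on $V_1^\perp$, we get
$$\ker(1-\zeta v\phi)=U\le V_1^\perp\qquad(v\in\mathcal V).$$

Define a linear form $h$ on the span of the Deligne–Lusztig characters of $M$ as follows. If $\det(1-X\phi_{\mathbf T'})$ vanishes to order exactly $j-1$ at $\zeta$, put
$$h(R^M_{\mathbf T'}(\theta'))=\lim_{X\to\zeta}\frac{(1-X/\zeta)^{j-1}}{\det(1-X\phi_{\mathbf T'})}.$$
Otherwise put $h(R^M_{\mathbf T'}(\theta'))=0$. By (4.2), $h(\pi\psi)=0$.

Let $t$ be the reflection in $\beta\in\Phi_\theta^M$, and let $x=v\phi$ with $v\in\mathcal V$. As $tx-x$ has rank one,
$$\det(1-Xtx)=\det(1-Xx)\,\Big(1+X\,\beta\big(x(1-Xx)^{-1}\beta^\vee\big)\Big).$$
Since $x$ is unitary, the last factor is $c_t/(1-X/\zeta)$ plus a function regular at $\zeta$. Here
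$$c_t=2\,\|\mathrm{pr}_U\beta^\vee\|^2/\|\beta^\vee\|^2\ge0$$
is independent of $v$.

If $c_t=0$, then $h(R^M_{tv}(\theta))=0$. If $c_t>0$, then
$$h(R^M_{tv}(\theta))=c_t^{-1}\lim_{X\to\zeta}\frac{(1-X/\zeta)^j}{\det(1-Xv\phi)}.$$
Summing over $t$ and $v$, we obtain
$$h(\mathcal Z\pi\psi)=\Big(\sum_{c_t>0}c_t^{-1}\Big)\lim_{X\to\zeta}(1-X/\zeta)^j\,g_{\pi\lambda}(X).$$
The sum is positive, because the reflection in $\alpha$ contributes to it. The limit is nonzero by Lemma 4.4(2). Therefore
$$h(\pi\psi)=0,\qquad h(\mathcal Z\pi\psi)\ne0.\tag{4.3}$$

*Step 5: the wall.* Let $\Gamma$ be the stabiliser of $R$ and $c$ in $\operatorname{Aut}(G)$, and suppose that it is transitive on $\operatorname{IBr}(c)$. Let $\mathcal U$ be the space of $\Gamma$-invariant linear combinations of $\operatorname{Irr}(c)\cap\mathcal E$. The restrictions of its elements to the $p$-regular classes span a space of dimension at most one.

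For $f\in\mathcal U$ and $\theta'$ of $p'$-order we have
$$\langle f,R^M_{\mathbf T'}(\theta')\rangle=\Big\langle f,\sum_{\eta\in\operatorname{Irr}(T'_p)}R^M_{\mathbf T'}(\theta'\eta)\Big\rangle,$$
and the sum on the right vanishes on $p$-singular elements. So the restriction of $f$ determines $\pi f$, and $\dim\pi\mathcal U\le1$.

By Lemma 4.4(1), the projection of each $\Gamma$-orbit sum lies in an eigenspace of $\mathcal Z$. Hence $\mathcal Z$ acts as a scalar on $\pi\mathcal U$. Apply this to $\sum_{\gamma\in\Gamma}\psi^\gamma\in\mathcal U$. As $h$ is $\Gamma$-invariant, we contradict (4.3). So $\Gamma$ has at least two orbits on $\operatorname{IBr}(c)$.

Finally, let bars denote images in a central quotient $S$ of $G$ with $\bar b\ne0$. Then $\bar M$ is normal of $p$-power index in $C_S(\bar R)$. The block $c'$ of $C_S(\bar R)$ covering $\bar c$ gives a $\bar b$-subpair contained in a maximal subpair on $\bar P$.

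Automorphisms of $S$ normalising $\bar R$ lift to automorphisms of $G$ normalising $R$. If those fixing $c'$ were transitive on $\operatorname{IBr}(c')$, then $\Gamma$ would be transitive on $\operatorname{IBr}(c)$, by Clifford's theorem. So $(\bar R,c')$ is a wall. ∎

## 5. Blocks with Engel-generated defect groups

We first prove a statement in which reflections are allowed.

**Theorem 5.1.** *Let $B$ be a block with an Engel-generated defect group $D$. Then $B$ is basic Morita equivalent to a quasiprimitive block, with defect group $D$, of a group $H$ such that $O_{p'}(H)$ is cyclic and central. Moreover, $H$ can be chosen so that every component $S$ satisfies one of the following, where $P=D\cap S$.*

1. *The group $S$ is of Lie type in characteristic $p$ or lies in $\mathcal X$, and $D=P\times C_D(S)$ with $P\ne1$.*
2. *The group $P$ is abelian, and it contains $[D,\rho]$ for some reflection $\rho$ of the block.*

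*Proof.* Among the blocks basic Morita equivalent to $B$, choose one of a group $H$ for which $(n(H),|H:O_{p'}(Z(H))|)$ is lexicographically minimal. We call it $B$ again. After factoring out the kernel of the central character, we may assume that $Z=O_{p'}(Z(H))$ is cyclic. By Theorem 2.1(1), $B$ is quasiprimitive.

Suppose that $B$ covers a nilpotent block of $N\lhd H$, with defect group $Q$. Apply Theorem 2.1(2) to $NZ$. The resulting group has a central $p'$-subgroup of index $|H:NZ||Q|$, so minimality gives $NZ=Q\times Z$.

In particular $O_{p'}(H)=Z$. Taking for $N$ the product of the conjugates of a component $S$, we also see that the block $b$ of $S$ under $B$ is not nilpotent. So $P\not\le Z(S)$, and $D$ normalises $S$ by Lemma 2.3(1). The image of $D$ in $\operatorname{Aut}(S)$ then verifies (E). By the classification of finite simple groups there are three cases.

*The group $S$ is of Lie type in characteristic $p$ or lies in $\mathcal X$.* Then $Z(S)$ is a $p'$-group. We claim that $D$ induces inner automorphisms on $S$. If $S\in\mathcal X$, this holds because $\operatorname{Out}(S)$ is a $\{2,3\}$-group.

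Otherwise $P$ is a Sylow $p$-subgroup of $S$ [Hu]. An element $u\in D$ inducing an outer automorphism acts on the highest root subgroup $\mathbb F_q$ of $P$ semilinearly, with a field automorphism of order at least $p$. The maps $1,u,\dots,u^{p-1}$ on $\mathbb F_q$ are then linearly independent, so $u$ is not an Engel element. This proves the claim.

Thus $D$ acts on $S$ in the same way as a $p$-subgroup $P^*$ of $S$ containing $P$. Since $\operatorname{Br}_{P^*}(b)=\operatorname{Br}_D(b)\ne0$, we have $P^*=P$. So (1) holds.

*The group $S$ is $A_n$ or $2.A_n$ with $n\ge8$.* Then (2) holds by Lemma 4.1 and Proposition 3.1.

*The group $S$ is a central quotient of a group $G=\mathbf G^F$ as in Section 4.* The block $\hat b$ of $G$ dominating $b$ satisfies (E). Its defect group lies in a torus by Proposition 4.3, so $P$ is abelian.

Suppose that a nilpotent block $\tilde b$ of $\tilde G$ covers $\hat b$. Write the product of the $m$ conjugates of $S$ as $N=G^m/Z_1$, in such a way that $\hat b^{\otimes m}$ dominates the block of $N$ covered by $B$. The action of $H$ on $N$ lifts to a homomorphism $H\to\operatorname{Aut}(G)\wr S_m$ whose image stabilises $Z_1$.

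So $H$ acts on $\tilde N=\tilde G^m/Z_1$ as required in Proposition 2.2. The block $\tilde b^{\otimes m}$ dominates a nilpotent block of $\tilde N$ covering the block of $N$. As $n(H/N)<n(H)$, that proposition contradicts minimality.

Hence $b$ has a wall by Proposition 4.5, and (2) holds by Proposition 3.1. ∎

*Proof of Theorem 1.1.* Take $H$ as in Theorem 5.1. Reflections depend only on the fusion system, so all components $S_1,\dots,S_t$ are as in case (1). Thus $D=D_0\times P_1\times\dots\times P_t$, where $D_0=D\cap H_0$ and $H_0=C_H(S_1\cdots S_t)$. The assertion about the $P_i$ follows from [Hu].

Put $Q=O_p(H)$. The normal subgroup $H_0$ has no components, so $F^*(H_0)=Q\times Z$ and $C_{H_0}(Q)=Z(Q)\times Z$. The blocks of $H_0$ are therefore the primitive idempotents of $\mathcal OZ$, and they have maximal defect. So $D_0$ is a Sylow $p$-subgroup of $H_0$.

Let $|D_0|=p^{d_0}$. Then
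$$|H_0/Z|\le|Z(Q)||\operatorname{Aut}(Q)|\le p^{d_0+d_0^2},\qquad |H/H_0|\le t!\prod_i|\operatorname{Aut}(S_i/Z(S_i))|.$$
Each factor of the last product is at most $|P_i|^{78}$. For groups of Lie type in characteristic $p$ this follows from the order formulae. For $\mathcal X$ it holds because the largest value, the order of the Monster, is less than $5^{78}$. Since $t!\le p^{t^2}$ and $d_0+t\le d$, the bound follows. ∎

*Proof of Theorem 1.2.* If $\rho$ is a reflection, then coprime action gives $D=[D,\rho]\rtimes C_D(\rho)$. So no block with defect group $D$ has a reflection, which proves the first statement.

Under the further hypothesis we have $t=0$ and $H=H_0$. By the previous proof, the block of $H$ is given by a primitive idempotent of $\mathcal OZ$. So it is $\mathcal O_\alpha X$, with $X=H/Z$ as stated.

Conversely, each such algebra is a block of a central $p'$-extension of $X$. Its fusion system is that of $X$, and its Külshammer–Puig class at $O_p(X)$ determines $\alpha$. A basic Morita equivalence between two of these blocks gives an isomorphism of fusion systems preserving these classes. By the uniqueness of models of constrained fusion systems [AKO, III.5.10], this isomorphism extends to the groups. So the two pairs are isomorphic. ∎

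**Remark 5.2.** We justify the examples in the introduction. A group of exponent $p$ splits over a cyclic group only if it has a direct factor $C_p$. A two-generator group that splits over a cyclic group is metacyclic.

The elements of a normal subgroup of class at most $p-4$ are Engel elements. A Sylow $p$-subgroup $U$ of a simple group of Lie type in characteristic $p$ is generated by the unipotent radicals of the maximal parabolic subgroups containing it. These are abelian for $PSL_n(p^f)$, and always have class at most $6$.

Suppose that the type is not $A_1$. Let $U_3\lhd U$ be the subgroup given by the roots of height at least $3$. A cyclic normal subgroup $A$ of $U$ satisfies $[U,A]\le A^p\le U_3$. The commutator formula then gives $A\le\Phi(U)$, so $U$ does not split over $A$ unless $A=1$.

**Remark 5.3.** Whenever $D=A\rtimes R$ with $A\ne1$ cyclic, the local structure fails to determine the Morita equivalence class. Choose a prime $r\equiv p-1\pmod{p^2}$ and put $q=r^{|A|/p}$. Then $PSL_2(q)$ has Sylow subgroup $A$, and its field automorphisms induce the Sylow $p$-subgroup of $\operatorname{Aut}(A)$.

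The principal blocks of $PSL_2(q)\rtimes R$ and $(A\rtimes C_2)\rtimes R$ have defect group $D$ and the same fusion system. With $m=(|A|-1)/2$, their Cartan matrices are
$$|R|\begin{pmatrix}2&1\\1&m+1\end{pmatrix}\qquad\text{and}\qquad|R|\begin{pmatrix}m+1&m\\m&m+1\end{pmatrix},$$
so they are not Morita equivalent.

## 6. Extraspecial defect groups and Harada's conjecture

*Proof of Theorem 1.3.* Let $|D|=p^{1+2n}$ with $n\ge2$. The group $D$ has class $2\le p-3$ and is directly indecomposable. A complement to a nontrivial cyclic normal subgroup would generate, together with $Z(D)$, an abelian subgroup of order at least $p^{2n}>p^{n+1}$. So $D$ does not split over a cyclic group.

Also, $D$ is not a Sylow subgroup of a simple group of Lie type in characteristic $p$. By the classification in [AE1], it is not a defect group of a block of a member of $\mathcal X$. So the second part of Theorem 1.2 applies.

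By Stancu's theorem [St], $N_X(D)$ controls fusion in any finite group $X$ with Sylow subgroup $D$. For $X$ as in Theorem 1.2 this gives $D\lhd X$. Hence $X=D\rtimes E$ for a $p'$-subgroup $E$ of $\operatorname{Out}(D)$. By the Schur–Zassenhaus theorem, isomorphism classes of pairs $(X,\alpha)$ correspond to conjugacy classes of pairs $(E,\alpha)$. A block and its Brauer correspondent give the same pair, so every block is inertial.

It remains to see that a Morita equivalence $M$ between two of these blocks, $B_1$ and $B_2$, is basic. The outer tensor product of $M$ and its dual, followed by the interchange of factors, is a self-equivalence of $B_1\otimes B_2$. For odd $p$, every Morita self-equivalence of a block with normal defect group has a source of rank one [LM]. So $M$ has a source of rank one, and it is basic. ∎

Harada's conjecture concerns nonempty subsets $J\subseteq\operatorname{Irr}(B)$ such that $\sum_{\chi\in J}\chi(1)\chi$ vanishes on all $p$-singular elements. It predicts that $J=\operatorname{Irr}(B)$.

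**Corollary 6.1.** *Harada's conjecture holds for every block with an extraspecial defect group of order at least $p^5$.*

*Proof.* By Theorem 1.3, every $\varphi\in\operatorname{IBr}(B)$ lifts to an ordinary character, since this is a property of the decomposition matrix. We finish with the argument of Kiyota and Okuyama [KO].

Write $\sum_{\chi\in J}\chi(1)\chi=\sum_\varphi v_\varphi\Phi_\varphi$ in terms of the projective indecomposable characters. The coefficient of a lift of $\varphi$ shows that $v_\varphi$ is $0$ or $\varphi(1)$. So all Brauer constituents of a character in $J$ have $v_\varphi=\varphi(1)$, and all Brauer constituents of a character outside $J$ have $v_\varphi=0$. The decomposition matrix of $B$ is indecomposable, so $J=\operatorname{Irr}(B)$. ∎

## References

[AE1] J. An and C. W. Eaton, Blocks with extraspecial defect groups of finite quasisimple groups, *J. Algebra* 328 (2011).

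[AE2] J. An and C. W. Eaton, Morita equivalence classes of blocks with extraspecial defect groups $p_+^{1+2}$, arXiv:2310.02150.

[Ar] C. G. Ardito, Morita equivalence classes of blocks with elementary abelian defect groups of order 32, arXiv:1908.02652.

[AKO] M. Aschbacher, R. Kessar and B. Oliver, *Fusion Systems in Algebra and Topology*, Cambridge University Press, 2011.

[BDR] C. Bonnafé, J.-F. Dat and R. Rouquier, Derived categories and Deligne–Lusztig varieties II, *Ann. of Math.* 185 (2017).

[BMM] M. Broué, G. Malle and J. Michel, Generic blocks of finite reductive groups, *Astérisque* 212 (1993).

[BM] M. Broué and J. Michel, Blocs et séries de Lusztig dans un groupe réductif fini, *J. Reine Angew. Math.* 395 (1989).

[Ca] M. Cabanes, Local structure of the $p$-blocks of $\tilde S_n$, *Math. Z.* 198 (1988).

[CE] M. Cabanes and M. Enguehard, *Representation Theory of Finite Reductive Groups*, Cambridge University Press, 2004.

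[CM] M. Cohen and S. Montgomery, Group-graded rings, smash products, and group actions, *Trans. Amer. Math. Soc.* 282 (1984).

[Da] E. C. Dade, Block extensions, *Illinois J. Math.* 17 (1973).

[DL] P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, *Ann. of Math.* 103 (1976).

[Ea] C. W. Eaton, Blocks whose defect groups are Suzuki 2-groups, preprint, 2024.

[EEKLS] C. W. Eaton, F. Eisele, R. Kessar, M. Linckelmann and A. A. Schaeffer Fry, On 2-blocks with quaternion defect groups, arXiv:2608.12052.

[EL] C. W. Eaton and M. Livesey, Morita equivalence classes of 2-blocks with abelian defect groups of rank 4, arXiv:2310.05734.

[FS] P. Fong and B. Srinivasan, The blocks of finite general linear and unitary groups, *Invent. Math.* 69 (1982).

[GM] M. Geck and G. Malle, *The Character Theory of Finite Groups of Lie Type*, Cambridge University Press, 2020.

[Go] D. Gorenstein, *Finite Groups*, Chelsea, 1980.

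[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, American Mathematical Society, 1998.

[Hu] J. E. Humphreys, Defect groups for finite groups of Lie type, *Math. Z.* 119 (1971).

[JZZ] F. Jiang, K. Zhang and Y. Zhou, Blocks with a single automorphism orbit of irreducible Brauer characters, arXiv:2604.09161.

[KO] M. Kiyota and T. Okuyama, A note on a conjecture of K. Harada, *Proc. Japan Acad. Ser. A* 57 (1981).

[KP] B. Külshammer and L. Puig, Extensions of nilpotent blocks, *Invent. Math.* 102 (1990).

[Li] M. Linckelmann, *The Block Theory of Finite Group Algebras*, Cambridge University Press, 2018.

[LM] M. Livesey and C. Marchi, Picard groups for blocks with normal defect groups and linear source bimodules, preprint, 2020.

[Lu] G. Lusztig, *Characters of Reductive Groups over a Finite Field*, Princeton University Press, 1984.

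[MNS] G. Malle, G. Navarro and B. Späth, On blocks with one modular character, *Forum Math.* 30 (2018).

[OA] OpenAI, *Donovan's Conjecture over Algebraically Closed Fields* and *Integral Donovan Finiteness over Witt Vectors*, preprints, github.com/openai/math, 2026.

[Pu1] L. Puig, *On the Local Structure of Morita and Rickard Equivalences between Brauer Blocks*, Birkhäuser, 1999.

[Pu2] L. Puig, Nilpotent extensions of blocks, *Math. Z.* 269 (2011).

[PZ] L. Puig and Y. Zhou, Glauberman correspondents and extensions of nilpotent block algebras, *J. London Math. Soc.* 85 (2012).

[St] R. Stancu, Almost all generalized extraspecial $p$-groups are resistant, *J. Algebra* 249 (2002).

[ZZ1] K. Zhang and Y. Zhou, Extensions of inertial blocks, arXiv:2604.20298.

[ZZ2] K. Zhang and Y. Zhou, Inertial 2-blocks with abelian defect groups, arXiv:2604.09186.
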